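\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2cm,top=2.3cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ucodima}{\overline{co\,dim}_A}
\numberwithin{equation}{section}

\title[Hardy inequalities and codimension gaps]{Hardy inequalities and codimension gaps\\ on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give geometric characterizations of the closed sets $E$ that support fractional $(s,p)$-Hardy inequalities in a metric space with a doubling measure. The localized inequality holds if and only if the upper Assouad codimension of $E$ is strictly less than $sp$. The global inequality holds if and only if $E$ has a codimension gap at $sp$, a condition that involves only measures of neighborhoods and allows thick and thin parts at all locations and scales. The same condition characterizes the classical $p$-Hardy inequality, $1<p<\infty$, on open subsets of $\R^n$ and of complete doubling spaces with a $(1,p)$-Poincar\'e inequality.
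\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X,d,\mu)$ be a metric space with a doubling measure, let $E\subset X$ be a nonempty closed set, and let $0<s<1$ and $0<p,t<\infty$. Write $d_E(x)=d(x,E)$, $dx=d\mu(x)$ and
\[
g_{u,s,t,A}(x)=\biggl(\int_A\frac{|u(x)-u(y)|^t}{d(x,y)^{st}\mu(B(x,d(x,y)))}\,dy\biggr)^{1/t}.
\]
For functions $u$ vanishing on $E$, we study the localized fractional Hardy inequality
\begin{equation}\label{e.local}
\int_{B\setminus E}\frac{|u(x)|^p}{d_E(x)^{sp}}\,dx\le C\int_{\lambda B}g_{u,s,t,\lambda B}(x)^p\,dx,
\end{equation}
where $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)$, and the global inequality
\begin{equation}\label{e.global}
\int_{X\setminus E}\frac{|u(x)|^p}{d_E(x)^{sp}}\,dx\le C\int_{X}g_{u,s,t,X}(x)^p\,dx,
\end{equation}
where $u$ has bounded support. For $t=p$ the right-hand sides are the Gagliardo energies of $u$ on $\lambda B$ and on $X$. Dyda, Lehrb\"ack and V\"ah\"akangas \cite{DLV} related \eqref{e.local} to the upper Assouad codimension of $E$ in the case $t=p>1$. They proved that $\ucodima(E)<sp$ implies \eqref{e.local} when $X$ is complete and $\mu$ is reverse doubling, and that \eqref{e.local} implies $\ucodima(E)\le sp$.

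Our goal is to determine exactly which sets support these two inequalities. Theorem~\ref{t.local} shows that \eqref{e.local} holds if and only if $\ucodima(E)<sp$, for all the parameters above and with no assumption on $X$ other than doubling. For $p>1$ the same condition characterizes the boundary Poincar\'e and pointwise Hardy inequalities of \cite{DLV}.

The main result concerns \eqref{e.global}. This inequality holds for thick sets, for thin sets, and for some but not all mixtures of the two, so a single codimension cannot describe it. Call a ball $B=B(w,r)$ with $w\in E$ thick if the neighborhoods $E_\rho$ of $E$ satisfy
\[
\mu(E_\rho\cap B)\ge c(\rho/r)^\beta\mu(B)\qquad\text{for all }0<\rho\le r.
\]
Let $T(r,R)$ be the $r$-neighborhood of the set of those $w\in E$ that are not centers of any thick ball with radius in $[r,R]$. We say that $E$ has a \emph{codimension gap at} $\alpha$ if, for some $\beta<\alpha<\gamma$ and some positive constants $c$ and $C$,
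\[
\mu\bigl(T(r,R)\cap B(z,R)\bigr)\le C(r/R)^\gamma\mu(B(z,R))\qquad\text{for all }z\in X,\ 0<r\le R.
\]
By Theorem~\ref{t.global}, \emph{inequality \eqref{e.global} holds if and only if $E$ has a codimension gap at $sp$}. The condition is sufficient for all $t$. It is necessary when $s>Q(1/p-1/t)$, where $Q$ is a doubling exponent of $\mu$; this range contains all $t\le p$ and cannot be enlarged in $\R^n$. The method is not confined to fractional energies. By Theorem~\ref{t.classical}, for $1<p<\infty$ an open set $\Omega\subsetneq\R^n$ supports the classical Hardy inequality
\begin{equation}\label{e.classical}
\int_\Omega\frac{|u(x)|^p}{d(x,\partial\Omega)^p}\,dx\le C\int_\Omega|\nabla u(x)|^p\,dx,\qquad u\in C_c^\infty(\Omega),
\end{equation}
if and only if $\R^n\setminus\Omega$ has a codimension gap at $p$. Thus the validity of \eqref{e.global} depends, in the above range, only on the product $sp$, and \eqref{e.classical} is equivalent to the fractional inequalities of the same homogeneity.

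The strict inequality $\ucodima(E)<sp$ expresses a self-improvement phenomenon that goes back to Lewis \cite{Lewis}. In complete geodesic spaces, Canto and V\"ah\"akangas \cite{CV} characterized a Haj{\l}asz capacity density condition by this inequality. Ihnatsyeva, Mohanta and V\"ah\"akangas \cite{IMV} proved that the pointwise fractional Hardy inequality self-improves and implies the integral one. They assume that $X$ is complete and geodesic, that $1<p,t<\infty$, and that $Q(1/p-1/t)<s<\sigma/p$, where $\sigma$ is a reverse doubling exponent, and they leave open how far these restrictions can be relaxed. Theorem~\ref{t.local} and Corollary~\ref{c.unbounded} remove geodesicity, reverse doubling and both bounds on $s$. Eriksson-Bique and Kline \cite{EK} proved that \eqref{e.global} persists under small changes of $s$ and $p$ when $t=p>1$, $X$ is complete and $X\setminus E$ is bounded. Corollary~\ref{c.open} gives this for all closed sets $E$, and only the change in $sp$ has to be small.

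The characterizations of \eqref{e.classical} and its fractional analogues known to us for general exponents use capacities or other analytic objects; see \cite{Ancona,DV15,LS,Mazya}. For $p=n$ there is a geometric one in terms of uniform perfectness, see \cite{Ancona,KS,Lewis}. The closest predecessor of the gap condition is the dichotomy of Koskela and Zhong \cite{KoZ}: if \eqref{e.classical} holds, then locally the complement has either Hausdorff dimension larger than $n-p$ or Assouad dimension smaller than $n-p$. Sufficient conditions for thick sets, thin sets and certain combinations are given in \cite{DV14,EK,Lehrback}. The gap condition is a scale-by-scale form of this dichotomy which is both necessary and sufficient. To our knowledge, the resulting characterizations are new also in $\R^n$. A different line of work replaces $d_E$ by a capacitary distance in order to obtain inequalities on all open sets; see \cite{CFX}.

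The paper is arranged as follows. Section~\ref{s.preli} contains notation and a Poincar\'e inequality for medians. The localized inequality is characterized in Section~\ref{s.local}. In Section~\ref{s.gap} we show that a codimension gap implies global Hardy inequalities. For the converse, in Section~\ref{s.cover} we test the Hardy inequality with cut-off functions and derive the gap from the resulting covering inequality. The characterizations are assembled in Section~\ref{s.char}. Apart from standard covering and maximal function theorems, the proofs of the fractional results are self-contained.

\section{Preliminaries}\label{s.preli}

Throughout, $\mu$ is a Borel measure on a metric space $(X,d)$ such that
\[
0<\mu(B(x,2r))\le c_D\,\mu(B(x,r))<\infty\qquad\text{for all }x\in X,\ r>0.
\]
Balls are open and come with a specified center and radius, and $\lambda B(x,r)=B(x,\lambda r)$. We fix $Q>0$ and $0<c_Q\le1$ such that
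\begin{equation}\label{e.Q}
\mu(B(y,r))\ge c_Q(r/R)^Q\mu(B(x,R))\qquad\text{for }y\in B(x,R),\ 0<r\le R;
\end{equation}
see \cite[Lemma 3.3]{BB}. For $\alpha>0$ we put $m_\alpha(B)=\rad(B)^{-\alpha}\mu(B)$.

An \emph{$r$-net} of $A\subset X$ is a maximal subset $\{x_i\}$ of $A$ with mutual distances at least $r$. The balls $B(x_i,r)$ cover $A$, the balls $B(x_i,r/2)$ are disjoint, and the overlap of the balls $B(x_i,Lr)$ is at most $C(c_D,L)$. Nets of bounded sets are finite. Moreover, for $L\ge1$ a ball of radius $Lr$ is covered by $C(c_D,L)$ balls of radius $r$ and of comparable measure. We use this to transfer estimates valid for all balls of radius $r$ to balls of radius $Lr$.

The set $E\subset X$ is always closed and nonempty, and $E_r=\{x\in X:d_E(x)<r\}$. If $E$ has at least two points, then $\ucodima(E)$ is the infimum of the exponents $\beta\ge0$ for which there is $c>0$ with
\[
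\mu(E_r\cap B(w,R))\ge c(r/R)^\beta\mu(B(w,R))\qquad\text{for all }w\in E,\ 0<r<R<\diam(E).
\]
We denote by $\U_E$ the class of functions $u\colon X\to\R$ that vanish on $E$ and are uniformly continuous on bounded sets. Bounded sets are totally bounded, so these functions are bounded on balls. If $X$ is complete, then $\U_E$ consists of all continuous functions vanishing on $E$, which is the class used in \cite{DLV,IMV}.

Let $k_x$ be the measure $dk_x(y)=dy/\mu(B(x,d(x,y)))$ on $X\setminus\{x\}$. The point $y=x$ is likewise omitted in the definition of $g_{u,s,t,A}(x)$. Each annulus $B(x,2r)\setminus B(x,r)$ has $k_x$-measure at most $c_D$, and hence, for $a,r>0$,
\begin{equation}\label{e.kernel}
\int_{B(x,r)}d(x,y)^a\,dk_x(y)\le Cr^a,\qquad \int_{X\setminus B(x,r)}d(x,y)^{-a}\,dk_x(y)\le Cr^{-a},
\end{equation}
where $C=C(a,c_D)$. For $q>0$ we use the maximal function
\[
\M_qf(x)=\sup_{B\ni x}\biggl(\fint_B|f(y)|^q\,dy\biggr)^{1/q},
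\]
which is pointwise comparable to its centered version. By the maximal function theorem \cite[Lemma 3.12 and Theorem 3.13]{BB}, applied to $|f|^q$, the operator $\M_q$ is of weak type $(q,q)$ and is bounded on $L^p(X)$ for $p>q$.

In order to reach small exponents we use medians in place of averages, a familiar device for such function spaces; see for instance \cite{GKZ}. If $0<\mu(A)<\infty$, then $u[A]$ denotes the largest number such that each of the inequalities $u\ge u[A]$ and $u\le u[A]$ holds on at least half of $A$, in measure. For every $b\in\R$ we have $|u-b|\ge|u[A]-b|$ on at least half of $A$, and so
\begin{equation}\label{e.median}
|u[A]-b|^q\le2\fint_A|u(x)-b|^q\,dx,\qquad q>0.
\end{equation}
The next lemma is a median version of \cite[Lemma 2.2]{DLV}.

\begin{lemma}\label{l.poinc}
Let $0<s<1$, $0<q,t<\infty$ and $0<\theta\le1$. If $u$ is measurable, $B$ is a ball of radius $r$, and $A\subset B$ satisfies $\mu(A)\ge\theta\mu(B)$, then
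\[
|u[A]-u[B]|\le C(\theta,q,t,c_D)\,r^s\biggl(\fint_Bg_{u,s,t,B}(x)^q\,dx\biggr)^{1/q}.
\]
\end{lemma}

\begin{proof}
We may assume that $\tau=|u[A]-u[B]|>0$. There are sets $A'\subset A$ and $A''\subset B$, with $\mu(A')\ge\mu(A)/2$ and $\mu(A'')\ge\mu(B)/2$, such that $|u(x)-u(y)|\ge\tau$ on $A'\times A''$. For $x\in A'$ this gives
\[
g_{u,s,t,B}(x)^t\ge\frac{\tau^t\mu(A'')}{(2r)^{st}\mu(3B)}\ge\frac{\tau^t}{2c_D^2(2r)^{st}}.
\]
Raise this to the power $q/t$ and integrate over $A'$.
\end{proof}

\begin{lemma}\label{l.pack}
Let $B=B(w,R)$ with $w\in E$, and let $0<\rho\le R/4$. There are finitely many disjoint balls $B_i\subset B$, centered in $E$ and of radius $\rho$, such that $\sum_i\mu(B_i)\ge c_D^{-2}\mu(E_\rho\cap\frac14B)$.
\end{lemma}

\begin{proof}
Take the centers from a $2\rho$-net of $E\cap\frac12B$. The balls $3B_i$ then cover $E_\rho\cap\frac14B$.
\end{proof}

\section{Pointwise and localized Hardy inequalities}\label{s.local}

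We begin with the pointwise inequality. In contrast to \cite[Theorem 5.1]{DLV}, the argument does not pass through capacities, and reverse doubling is not needed.

\begin{theorem}\label{t.pointwise}
Let $0<s<1$ and $0<q,t<\infty$. Assume that $E$ has at least two points and $\ucodima(E)<sq$. There is $C>0$ such that
\begin{equation}\label{e.pointwise}
|u(x)|\le C\,d_E(x)^s\,\M_q(\chi_B\,g_{u,s,t,B})(x),\qquad B=B(x,2d_E(x)),
\end{equation}
whenever $u\in\U_E$ and $0<d_E(x)<\diam(E)$.
\end{theorem}

\begin{proof}
Fix $\ucodima(E)<\beta'<\beta<sq$ and write $g=\chi_Bg_{u,s,t,B}$. We may assume that $\M_qg(x)<\infty$. Let $D$ be a ball centered in $E$ with $\rad(D)<\diam(E)$, and let $K>4$. Lemma~\ref{l.pack} gives disjoint balls $D_i\subset D$, centered in $E$ and of radius $\rad(D)/K$, with $\sum_i\mu(D_i)\ge cK^{-\beta'}\mu(D)$. Here $c$ is independent of $D$ and $K$, and we fix $K$ so that $cK^{-\beta'}\ge K^{-\beta}$. Then at least one $D_i$ satisfies $\fint_{D_i}g^q\,dy\le K^\beta\fint_Dg^q\,dy$.

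Choose $w\in E$ with $d(x,w)<\frac32d_E(x)$, and let $D^0=B(w,d_E(x)/2)\subset B$. Iteration gives balls $D^0\supset D^1\supset\dotsb$ centered in $E$ such that
\[
\rad(D^n)=K^{-n}\rad(D^0),\qquad \fint_{D^n}g^q\,dy\le K^{n\beta}\fint_{D^0}g^q\,dy\le CK^{n\beta}\M_qg(x)^q.
\]
Since $u\in\U_E$, we have $u[D^n]\to0$. Thus, by Lemma~\ref{l.poinc},
\[
|u[D^0]|\le\sum_{n=0}^\infty|u[D^n]-u[D^{n+1}]|\le Cd_E(x)^s\M_qg(x)\sum_{n=0}^\infty K^{-n(s-\beta/q)},
\]
and the series converges. As $u[2^{-j}B]\to u(x)$, the same lemma yields
\[
|u(x)-u[D^0]|\le|u[B]-u[D^0]|+\sum_{j=0}^\infty|u[2^{-j-1}B]-u[2^{-j}B]|\le Cd_E(x)^s\M_qg(x).\qedhere
\]
\end{proof}

The converse rests on two lemmas. The first finds balls in which $E$ is small over a long range of scales, with a constant independent of the length of the range. It is akin to the description of the lower dimension by microsets in \cite{FHKY}.

\begin{lemma}\label{l.window}
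Assume that $E$ has at least two points and $\ucodima(E)\ge\alpha>0$. For every $L\ge1$ there is a ball $B=B(w,R)$, with $w\in E$ and $R<\diam(E)$, such that
\begin{equation}\label{e.window}
\mu(E_\rho\cap B)\le2c_D^4(\rho/R)^\alpha\mu(B)\qquad\text{for all }R/L\le\rho\le R.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the claim fails for some $L$, and choose $0<\beta<\alpha$ with $(4L)^{\alpha-\beta}\le2$. Let $B=B(w,R)$ with $w\in E$ and $R<\diam(E)$. Since \eqref{e.window} fails for $\frac14B$, there is $R/(4L)\le\rho\le R/4$ such that $\mu(E_\rho\cap\frac14B)\ge2c_D^2(\rho/R)^\alpha\mu(B)$. The balls of Lemma~\ref{l.pack} satisfy $\sum_im_\alpha(B_i)\ge2m_\alpha(B)$, and therefore
\[
\sum_im_\beta(B_i)\ge2(\rho/R)^{\alpha-\beta}m_\beta(B)\ge m_\beta(B).
\]
Given $0<r<R$, replace $B$ by the balls $B_i$, and keep replacing in the same way every ball of radius larger than $r$. After finitely many steps we have disjoint balls $B_j'\subset E_r\cap B$, with radii in $(r/(4L),r]$, such that $\sum_jm_\beta(B'_j)\ge m_\beta(B)$. Hence $\mu(E_r\cap B)\ge(4L)^{-\beta}(r/R)^\beta\mu(B)$. This shows that $\ucodima(E)\le\beta<\alpha$, a contradiction.
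\end{proof}

The second lemma estimates the energy of a logarithmic cut-off, with no relation between $p$ and $t$.

\begin{lemma}\label{l.log}
Let $0<s<1$, $0<p,t<\infty$ and $r>0$. Put $\delta=\max\{d_E,r\}$ and $u=\log(\delta/r)$. For every ball $B$,
\[
\int_Bg_{u,s,t,B}(x)^p\,dx\le C(s,p,t,c_D)\int_B\delta(x)^{-sp}\,dx.
\]
\end{lemma}

\begin{proof}
Write $\alpha=sp$, $P=\max\{p,t\}$ and $\varepsilon=\alpha/(4P)<1$. For $x,y\in B$ we abbreviate $d=d(x,y)$ and $\delta_*=\min\{\delta(x),\delta(y)\}$. Since $\delta$ is $1$-Lipschitz,
\[
|u(x)-u(y)|\le\log(1+d/\delta_*)\le\min\{d/\delta_*,\ \varepsilon^{-1}(d/\delta_*)^\varepsilon\}.
\]
If $d<\delta(x)/2$, then $\delta_*\ge\delta(x)/2$. By \eqref{e.kernel}, such points $y$ contribute at most $C\delta(x)^{-st}$ to $g_{u,s,t,B}(x)^t$. With $A_x=B\setminus B(x,\delta(x)/2)$ and
\[
G(x)=\biggl(\int_{A_x}|u(x)-u(y)|^t\Bigl(\frac{\delta(x)}d\Bigr)^{st}dk_x(y)\biggr)^{1/t},
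\]
we therefore have $g_{u,s,t,B}^p\le C\delta^{-\alpha}(1+G^p)\le C\delta^{-\alpha}(1+G^P)$.

On $A_x$ the measure $(\delta(x)/d)^{\varepsilon t}dk_x$ is at most $2^{\varepsilon t}k_x$, and its total mass is at most $C$ by \eqref{e.kernel}. H\"older's inequality for this measure gives
\[
G(x)^P\le C\int_{A_x}|u(x)-u(y)|^P\Bigl(\frac{\delta(x)}d\Bigr)^{(s-\varepsilon)P}dk_x(y)
\le C\int_{A_x}\Bigl(\frac{\delta(x)}d\Bigr)^{\alpha}\Bigl(\frac d{\delta_*}\Bigr)^{\alpha/2}dk_x(y).
\]
In the last step we used $sP\ge\alpha$, $\delta(x)/d\le2$ and $2\varepsilon P=\alpha/2$. Consequently
\[
\int_B\delta^{-\alpha}G^P\,dx\le C\int_B\int_{A_x}\frac{\delta(x)^{-\alpha/2}+\delta(y)^{-\alpha/2}}{d^{\alpha/2}\,\mu(B(x,d))}\,dy\,dx.
\]
In this integral $\delta(x),\delta(y)\le3d$ and $\mu(B(y,d))\le c_D\mu(B(x,d))$. Integrate the term with $\delta(x)$ first in $y$, and the term with $\delta(y)$ first in $x$. By \eqref{e.kernel}, both are at most $C\int_B\delta^{-\alpha}\,dx$.
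\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t.local}
Let $0<s<1$ and $0<p,t<\infty$, and assume that $E$ has at least two points. The following conditions are equivalent.
\begin{itemize}
\item[(A)] $\ucodima(E)<sp$.
\item[(B)] There are $C>0$ and $\lambda\ge1$ such that \eqref{e.local} holds for all $u\in\U_E$ and all $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)$.
\end{itemize}
They imply the next two conditions, and for $p>1$ all four are equivalent.
\begin{itemize}
\item[(C)] There are $C>0$ and $\lambda\ge1$ such that, for all $u$ and $B$ as in {\rm(B)},
\[
\int_B|u(x)|^p\,dx\le Cr^{sp}\int_{\lambda B}g_{u,s,t,\lambda B}(x)^p\,dx.
\]
\item[(D)] There is $C>0$ such that \eqref{e.pointwise} holds with $q=p$ whenever $u\in\U_E$ and $0<d_E(x)<\diam(E)$.
\end{itemize}
Under {\rm(A)} one can take $\lambda=3$.
\end{theorem}

\begin{proof}
Assume (A) and choose $q<p$ with $\ucodima(E)<sq$. Theorem~\ref{t.pointwise} and H\"older's inequality give (D). If $B$ is as in (B) and $x\in B\setminus E$, then $B(x,2d_E(x))\subset3B$, so that
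\[
|u(x)|\,d_E(x)^{-s}\le C\M_q(\chi_{3B}g_{u,s,t,3B})(x).
\]
The boundedness of $\M_q$ on $L^p(X)$ yields (B) with $\lambda=3$. Condition (C) follows since $d_E<r$ in $B$.

For the converse implications, assume that $\ucodima(E)\ge\alpha:=sp$. Fix $\lambda\ge8$, at least as large as the dilation constant in (B) or (C) when one of these is under consideration, and fix an integer $n\ge1/p$. Let $N$ be a large integer; all constants below are independent of $N$. Lemma~\ref{l.window} with $L=e^{(n+2)N}$ gives a ball $B^*=B(w,R)$ satisfying \eqref{e.window}. Put $m=m_\alpha(B^*)$ and, for $1\le j\le n+2$,
\[
r_j=e^{-jN}R,\quad B_j=\lambda^{j-n-2}B^*,\quad u_j=\log\frac{\max\{d_E,r_j\}}{r_j},\quad I_j=\int_{B_j}\max\{d_E,r_j\}^{-\alpha}\,dx.
\]
The functions $u_j$ are Lipschitz and vanish on $E$, and $u_{j+1}\ge N$ outside $E_{r_j}$. By \eqref{e.window}, the set $E_{r_j}$ and each of the layers $\{e^{-k-1}R\le d_E<e^{-k}R\}$, $0\le k<jN$, contribute at most $Cm$ to $I_j$. Also $\mu(E_{r_1}\cap B^*)\le Ce^{-N\alpha}\mu(B_1)$. Thus, for large $N$,
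\begin{equation}\label{e.twofacts}
I_j\le CNm\qquad\text{and}\qquad\mu(B_1\setminus E_{r_1})\ge\tfrac12\mu(B_1)\ge c\,\mu(B^*).
\end{equation}

Suppose that (B) holds. Applying it to $u_{j+1}$ in $B_j$ and using Lemma~\ref{l.log}, we get
\[
J_j:=\int_{B_j\setminus E_{r_j}}d_E^{-\alpha}\,dx\le CN^{-p}I_{j+1},\qquad1\le j\le n+1.
\]
By \eqref{e.window}, $I_j\le J_j+Cm\le CN^{-p}I_{j+1}+Cm$. Starting from $I_{n+2}\le CNm$, we obtain in $n$ steps that $I_2\le C(N^{1-np}+1)m\le Cm$. But then
\[
cm\le R^{-\alpha}\mu(B_1\setminus E_{r_1})\le J_1\le CN^{-p}m,
\]
which is impossible for large $N$.

Finally, let $p>1$. If (C) holds, then applying it to $u_2$ in $B_1$ gives
\begin{equation}\label{e.weak}
N^p\mu(B_1\setminus E_{r_1})\le CR^\alpha\int_{B_2}g_{u_2,s,t,B_2}(x)^p\,dx.
\end{equation}
If (D) holds, then $\M_p(\chi_{B_2}g_{u_2,s,t,B_2})\ge cNR^{-s}$ on $B_1\setminus E_{r_1}$, and \eqref{e.weak} follows from the weak type estimate. In both cases Lemma~\ref{l.log} and \eqref{e.twofacts} give $N^p\le CN$, which is again impossible for large $N$.
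\end{proof}

The converse implications used (B)--(D) only for $r<\diam(E)/8$ and $d_E(x)<\diam(E)/8$, so they also cover the formulations in \cite{IMV}. Letting $r\to\infty$ in (B), we obtain the following extension of \cite[Theorem 1.1]{IMV}.

\begin{corollary}\label{c.unbounded}
Let $0<s<1$, $1<p<\infty$ and $0<t<\infty$. If $E$ is unbounded and satisfies {\rm(C)} or {\rm(D)} of Theorem~\ref{t.local}, then \eqref{e.global} holds for all $u\in\U_E$.
\end{corollary}

\section{Codimension gaps and global Hardy inequalities}\label{s.gap}

We turn to sets that need not be thick everywhere.

\begin{definition}\label{d.gap}
Let $\beta\ge0$ and $0<c\le1$. A ball $B=B(w,r)$ with $w\in E$ is \emph{$(\beta,c)$-thick} if
\[
\mu(E_\rho\cap B)\ge c(\rho/r)^\beta\mu(B)\qquad\text{for all }0<\rho\le r.
\]
For $0<r\le R$, let $F^{\beta,c}(r,R)$ be the set of all $w\in E$ such that none of the balls $B(w,\rho)$, $r\le\rho\le R$, is $(\beta,c)$-thick, and put
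\[
T^{\beta,c}(r,R)=\bigcup_{w\in F^{\beta,c}(r,R)}B(w,r).
\]
The set $E$ has a \emph{codimension gap at} $\alpha>0$ if there are $0\le\beta<\alpha<\gamma$, $0<c\le1$ and $C_0>0$ such that
\begin{equation}\label{e.gap}
\mu\bigl(T^{\beta,c}(r,R)\cap B(z,R)\bigr)\le C_0(r/R)^\gamma\mu(B(z,R))
\end{equation}
for all $z\in X$ and $0<r\le R<\infty$.
\end{definition}

The radii are unrestricted even if $E$ or $X$ is bounded. If $E$ is unbounded and $\ucodima(E)<\alpha$, then for suitable $\beta$ and $c$ all the sets $T^{\beta,c}(r,R)$ are empty. At the other extreme, \eqref{e.gap} holds if it holds with $E_r$ in place of $T^{\beta,c}(r,R)$, which is the usual thinness condition. For a mixed example, let $E\subset\R^n$ be the union of the closed unit balls centered at $2^je_1$, $j\ge2$. For small $c$ the set $T^{0,c}(r,R)$ is empty when $r\le1$, while $|E_r\cap B(z,R)|\le Cr^n(1+\log(R/r))$ when $1<r\le R$. So $E$ has a gap at every $0<\alpha<n$, although it has interior points and $\ucodima(E)=n$.

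Thickness passes to slightly larger balls. For $K\ge1$ we write $\kappa(K)=c_QK^{-Q}$.

\begin{lemma}\label{l.enlarge}
Let $B'\subset B$ be balls centered in $E$, with $\rad(B)/K\le\rad(B')\le\rad(B)$. If $B'$ is $(\beta,c)$-thick, then $B$ is $(\beta,\kappa(K)c)$-thick.
\end{lemma}

\begin{proof}
By \eqref{e.Q}, $\mu(B')\ge\kappa(K)\mu(B)$. For $\rho\le\rad(B')$ the required bound follows from the thickness of $B'$, and for $\rad(B')<\rho\le\rad(B)$ from the inclusion $B'\subset E_\rho\cap B$.
\end{proof}

The next theorem is formulated so that it applies to both fractional gradients and upper gradients. In the proof we enlarge a ball until it becomes thick. The chain of growing balls is the one used for thin sets in \cite{Lehrback}. The term coming from the thick ball is absorbed by means of the maximal function, as is done for uniformly thick sets in \cite{KV}. What makes the two arguments compatible is that the balls passed on the way have a definite portion of their measure far from $E$.

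\begin{theorem}\label{t.suff}
Let $s,p>0$. Assume that \eqref{e.gap} holds with $\beta<sp<\gamma$, and let $\beta/s<q<p$. Let $u\in\U_E$ have bounded support and vanish on $E_\tau$ for some $\tau>0$. Assume that $g\ge0$ is measurable and that for each $0<\theta\le1$ there is a constant $c_P(\theta)$ such that
\begin{equation}\label{e.abstract}
|u[A]-u[B]|\le c_P(\theta)\rad(B)^s\inf_B\M_qg
\end{equation}
whenever $B$ is a ball, $A\subset B$ and $\mu(A)\ge\theta\mu(B)$. Then
\[
\int_{X\setminus E}\frac{|u(x)|^p}{d_E(x)^{sp}}\,dx\le C\int_Xg(x)^p\,dx,
\]
where $C$ depends only on $s$, $p$, $q$, $c_P(\cdot)$, the doubling constants and the parameters in \eqref{e.gap}.
\end{theorem}

\begin{proof}
Let $h=|u|d_E^{-s}$ in $X\setminus E$ and $h=0$ in $E$. This function is bounded and has bounded support, so $h\in L^p(X)$. Write $T=T^{\beta,c}$. Fix $K\ge4$ with $C_0(4/K)^\gamma\le\frac12$ and let $c'=\kappa(K)c$. Call a ball centered in $E$ \emph{good} if it is $(\beta,c')$-thick, and \emph{bad} otherwise.

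\emph{Bad balls.} Let $B=B(w,r)$ be bad. By Lemma~\ref{l.enlarge},
\begin{equation}\label{e.bad1}
w\in F^{\beta,c}(r/2,r),
\end{equation}
and $E\cap\frac12B\subset F^{\beta,c}(r/K,r/4)$. The latter inclusion gives $E_{r/K}\cap\frac14B\subset T(r/K,r/4)$. By \eqref{e.gap} and the choice of $K$,
\begin{equation}\label{e.bad2}
\mu(B\setminus E_{r/K})\ge\tfrac12\mu(\tfrac14B)\ge\tfrac12c_D^{-2}\mu(B).
\end{equation}

\emph{Good balls.} Let $0<\eta<1$, and choose $L\ge1$ with $2L^{\beta-sq}\le c'\eta^q$. If $B=B(w,r)$ is good, then $A=E_{r/L}\cap B$ has measure at least $c'L^{-\beta}\mu(B)$, and $|u|\le(r/L)^sh$ in $A$. By \eqref{e.median},
\[
|u[A]|^q\le2(r/L)^{sq}\frac{L^\beta}{c'}\fint_Bh^q\,dx\le\eta^qr^{sq}\fint_Bh^q\,dx.
\]
Together with \eqref{e.abstract}, this gives
\begin{equation}\label{e.good}
|u[B]|\le r^s\inf_BH,\qquad\text{where }H=\eta\M_qh+C_\eta\M_qg
\end{equation}
and $C_\eta=\max\{1,c_P(c'L^{-\beta})\}$. The constants $C$ below do not depend on $\eta$.

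\emph{A pointwise estimate.} For $j\in\Z$, define
\[
\Omega_j=\{2^{j-1}\le d_E<2^j\},\quad S_j=\{2^j/K\le d_E<2^j\},\quad H_j(x)=\biggl(\fint_{B(x,2^{j+1})}\chi_{S_j}H^p\,dy\biggr)^{1/p}.
\]
Let $x\in\Omega_k$. Choose $w\in E$ with $d(x,w)<2^k$ and put $B_n=B(w,2^{k+n})$ for $n\ge0$. Let $\nu$ be the first index for which $B_\nu$ is good, with $\nu=\infty$ if there is none. For $n<\nu$, it follows from \eqref{e.bad1} and \eqref{e.bad2} that
\begin{equation}\label{e.chain}
x\in B_0\subset T(2^k,2^{k+n})\qquad\text{and}\qquad\inf_{B_n}H\le CH_{k+n}(x).
\end{equation}
For the second claim, note that $B_n\setminus E_{2^{k+n}/K}$ is contained in $S_{k+n}\cap B(x,2^{k+n+1})$.

Apply \eqref{e.abstract} to the consecutive balls $B(x,2^{k+1-j})$, $j\ge0$, and to the pair $B_0\subset B(x,2^{k+1})$. Since $u$ is continuous and $\M_qg\le H$, we get $|u(x)-u[B_0]|\le C2^{ks}H(x)$. If $\nu=0$, then also $|u[B_0]|\le2^{ks}H(x)$ by \eqref{e.good}. If $1\le\nu<\infty$, then \eqref{e.abstract} and \eqref{e.good} give
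\[
|u[B_0]|\le\sum_{n<\nu}|u[B_n]-u[B_{n+1}]|+|u[B_\nu]|\le C\sum_{n<\nu}2^{(k+n)s}\inf_{B_n}H.
\]
The final bound remains true for $\nu=\infty$. Indeed, in that case \eqref{e.chain} and \eqref{e.gap} give $\mu(B_0)\le C_02^{-n\gamma}\mu(B_n)$ for all $n$. So $\mu(B_n)\to\infty$, and $u[B_n]=0$ for large $n$ because $u$ has bounded support. By \eqref{e.chain}, we conclude that everywhere in $X$
\begin{equation}\label{e.hsum}
h\le CH+C\sum_{n=0}^\infty2^{ns}f_n,\qquad\text{where }f_n=\sum_{k\in\Z}\chi_{\Omega_k\cap T(2^k,2^{k+n})}H_{k+n}.
\end{equation}

\emph{Integration.} Let $j=k+n$. By Fubini's theorem, doubling and \eqref{e.gap},
\[
\int_{T(2^k,2^j)}H_j^p\,dx\le C\int_{S_j}H(y)^p\,\frac{\mu\bigl(T(2^k,2^j)\cap B(y,2^{j+1})\bigr)}{\mu(B(y,2^{j+1}))}\,dy\le C2^{-n\gamma}\int_{S_j}H^p\,dy.
\]
The sets $\Omega_k$ are disjoint, and the overlap of the sets $S_j$ is at most $1+\log_2K$. Hence
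\[
\|2^{ns}f_n\|_p^p\le C2^{-n(\gamma-sp)}\|H\|_p^p.
\]
As $\gamma>sp$, we can sum in \eqref{e.hsum}, using Minkowski's inequality if $p\ge1$ and the subadditivity of $\|\cdot\|_p^p$ if $p<1$. Since $q<p$, this gives
\[
\|h\|_p\le C\|H\|_p\le C\eta\|h\|_p+CC_\eta\|g\|_p.
\]
Choose $\eta$ with $C\eta\le\frac12$ and absorb the finite term $C\eta\|h\|_p$.
\end{proof}

\section{Covering inequalities}\label{s.cover}

The necessity of the gap is proved through the following intermediate condition. In this section $\alpha>0$ is fixed and $m=m_\alpha$.

\begin{definition}
The set $E$ satisfies the \emph{$\alpha$-covering inequality} if there is $C_1>0$ such that
\begin{equation}\label{e.cover}
\int_{B\setminus\bigcup_i6B_i}d_E(x)^{-\alpha}\,dx\le C_1\Bigl(m(B)+\sum_im(B_i)\Bigr)
\end{equation}
for every ball $B$ and every finite, possibly empty, family of balls $B_i$ covering $E\cap3B$.
\end{definition}

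We first describe the test function. For a ball $D=B(z,r)$, let $\psi_D(x)=\min\{1,(2-d(x,z)/r)_+\}$. Given $B$ and $B_i$ as in the definition, the finite Vitali lemma provides a disjoint subfamily $\{B_i\}_{i\in I}$ such that the balls $3B_i$, $i\in I$, cover $E\cap3B$. Put
\begin{equation}\label{e.test}
u=\Bigl(\psi_B-\max_{i\in I}\psi_{3B_i}\Bigr)_+,
\end{equation}
where an empty maximum is zero. Then $u$ is Lipschitz and $u=1$ in $B\setminus\bigcup_i6B_i$. Its support lies in the bounded closed set $\overline{2B}\setminus\bigcup_{i\in I}3B_i$, which does not meet $E$.

\begin{lemma}\label{l.test}
Let $0<s<1$ and $0<p,t<\infty$ satisfy $sp=\alpha$ and $s>Q(1/p-1/t)$. Then the function in \eqref{e.test} satisfies
\[
\int_Xg_{u,s,t,X}(x)^p\,dx\le C\Bigl(m(B)+\sum_im(B_i)\Bigr),\qquad C=C(s,p,t,c_D,Q,c_Q).
\]
\end{lemma}

\begin{proof}
Write $r_i=\rad(B_i)$ and $g_i=g_{\psi_{3B_i},s,t,X}$. We have $g_{u,s,t,X}^t\le Cg_{\psi_B,s,t,X}^t+C\sum_{i\in I}g_i^t$. It suffices to show, for every finite disjoint family of balls, that
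\begin{equation}\label{e.bumps}
\int_X\Bigl(\sum_{i\in I}g_i^t\Bigr)^{p/t}dx\le C\sum_{i\in I}m(B_i),
\end{equation}
since the term with $\psi_B$ corresponds to the family $\{\frac13B\}$.

By \eqref{e.kernel}, $g_i^t\le Cr_i^{-st}$ everywhere. If $x\in2^{j+1}B_i\setminus2^jB_i$ with $j\ge4$, then only points $y\in6B_i$ contribute to $g_i(x)$, and these satisfy $d(x,y)\ge2^{j-1}r_i$. Therefore
\[
g_i^t\le Cr_i^{-st}\sum_{j=0}^\infty2^{-jst}\frac{\mu(B_i)}{\mu(2^jB_i)}\chi_{2^jB_i}.
\]
If $t\ge p$, then by subadditivity and \eqref{e.Q} the left-hand side of \eqref{e.bumps} is at most
\[
C\sum_{i\in I}m(B_i)\sum_{j=0}^\infty2^{-jsp}\Bigl(\frac{\mu(2^jB_i)}{\mu(B_i)}\Bigr)^{1-p/t}\le C\sum_{i\in I}m(B_i)\sum_{j=0}^\infty2^{-jp(s-Q(1/p-1/t))},
\]
and the last series converges. If $t<p$, we use a standard duality argument. Let $\varphi\ge0$ have norm one in $L^{(p/t)'}(X)$. Since $\fint_{2^jB_i}\varphi\,dx\le\inf_{B_i}\M_1\varphi$ and the balls are disjoint,
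\[
\int_X\varphi\sum_{i\in I}g_i^t\,dx\le C\int_X\Bigl(\sum_{i\in I}r_i^{-st}\chi_{B_i}\Bigr)\M_1\varphi\,dx\le C\Bigl(\sum_{i\in I}m(B_i)\Bigr)^{t/p}.
\]
Taking the supremum over $\varphi$ gives \eqref{e.bumps}.
\end{proof}

We will use \eqref{e.cover} in the following form. Let $\delta(x)$ be the maximum of $d_E(x)$ and the radii of those $B_i$ for which $x\in6B_i$. Since $\int_{6B_i}\delta^{-\alpha}\,dx\le c_D^3m(B_i)$, inequality \eqref{e.cover} implies
\begin{equation}\label{e.cover2}
\int_B\delta(x)^{-\alpha}\,dx\le C\Bigl(m(B)+\sum_im(B_i)\Bigr).
\end{equation}

The next two lemmas produce the two sides of the gap. They are scale-invariant counterparts of the two alternatives in the dichotomy of \cite{KoZ}. The first uses hole filling to show that thickness with the critical exponent $\alpha$ improves by itself.

\begin{lemma}\label{l.thick}
Assume that $E$ satisfies the $\alpha$-covering inequality, and let $0<c_1\le1$. There are $0<\beta<\alpha$ and $0<c_2\le1$ such that $2B$ is $(\beta,c_2)$-thick whenever $B$ is $(\alpha,c_1)$-thick.
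\end{lemma}

\begin{proof}
Let $B=B(w,R)$ be $(\alpha,c_1)$-thick, and write
\[
I(\ell,\rho)=\int_{B(w,\ell)}\max\{d_E,\rho\}^{-\alpha}\,dx,\qquad a(\ell,\rho)=\rho^{-\alpha}\mu(E_\rho\cap B(w,\ell)).
\]
Comparing the integrands, we see that
\begin{equation}\label{e.increment}
I(\ell,\rho/2)\ge I(\ell,\rho)+(1-2^{-\alpha})\,a(\ell,\rho/2).
\end{equation}

Let $0<\rho\le\tau\le R$ and $0<\ell\le2R$. Cover $B(w,\ell)$ by balls $D_k$ of radius $\tau$ centered at a $\tau$-net of it. For each $k$, cover $E\cap3D_k$ by balls of radius $\rho$ centered at a $\rho$-net of this set. The concentric balls of radius $\rho/2$ are disjoint subsets of $E_{\rho/2}\cap4D_k$, and the corresponding function $\delta$ is at most $\max\{d_E,\rho\}$. By \eqref{e.cover2},
\[
\int_{D_k}\max\{d_E,\rho\}^{-\alpha}\,dx\le C\tau^{-\alpha}\mu(D_k)+C\rho^{-\alpha}\mu(E_{\rho/2}\cap4D_k).
\]
The balls $4D_k\subset B(w,\ell+4\tau)\subset6B$ have bounded overlap, so summation gives
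\begin{equation}\label{e.hole}
I(\ell,\rho)\le C_2\bigl(\tau^{-\alpha}\mu(B)+a(\ell+4\tau,\rho/2)\bigr),
\end{equation}
with $C_2=C_2(C_1,\alpha,c_D)\ge1$. Let $\theta=1+(1-2^{-\alpha})/C_2$. Then $1<\theta<2^\alpha$, so that $\theta=2^{\alpha-\beta}$ for some $0<\beta<\alpha$. Combining \eqref{e.increment} and \eqref{e.hole}, we obtain
\begin{equation}\label{e.growth}
I(\ell+4\tau,\rho/2)\ge\theta I(\ell,\rho)-\tau^{-\alpha}\mu(B).
\end{equation}

For an integer $N\ge5$ and $j\ge0$, put
\[
\tau_j=\frac R{8(j+1)^2},\qquad\rho_j=2^{-N-j}R,\qquad\ell_j=R+4\sum_{0\le i<j}\tau_i,\qquad I_j=I(\ell_j,\rho_j).
\]
Then $\rho_j\le\tau_j$ and $\ell_j\le2R$. By \eqref{e.growth}, $I_{j+1}\ge\theta I_j-8^\alpha(j+1)^{2\alpha}m(B)$, and hence
\[
\theta^{-j}I_j\ge I_0-\Sigma\,m(B),\qquad\text{where }\Sigma=8^\alpha\sum_{i=1}^\infty\theta^{-i}i^{2\alpha}<\infty.
\]
Thickness means that $a(R,\rho)\ge c_1m(B)$ for $\rho\le R$, so \eqref{e.increment} gives $I_0\ge N(1-2^{-\alpha})c_1m(B)$. Fix $N$ with $N(1-2^{-\alpha})c_1\ge\Sigma+1$. Then $I_j\ge\theta^jm(B)$ for all $j$. Returning to \eqref{e.hole}, we find $j_0$, independent of $B$, such that
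\[
a(2R,\rho_{j+1})\ge\bigl(C_2^{-1}\theta^j-8^\alpha(j+1)^{2\alpha}\bigr)m(B)\ge\frac{\theta^j}{2C_2}m(B)\qquad\text{for }j\ge j_0.
\]
That is, $\mu(E_{\rho_{j+1}}\cap2B)\ge c(\rho_{j+1}/R)^\beta\mu(B)$ for $j\ge j_0$, with $c>0$ independent of $B$ and $j$. For any $0<\rho\le2R$ there is $j\ge j_0$ with $2^{-N-j_0-2}\rho\le\rho_{j+1}\le\rho$. The claim follows from the inclusion $E_{\rho_{j+1}}\subset E_\rho$ and doubling.
\end{proof}

The second lemma shows that $E$ is thin wherever it fails to be critically thick.

\begin{lemma}\label{l.thin}
Assume that $E$ satisfies the $\alpha$-covering inequality, and let $c_1=\kappa(5)c_D^{-2}$. There are $\gamma>\alpha$ and $C>0$ such that
\[
\mu\bigl(T^{\alpha,c_1}(r,R)\cap B(z,R)\bigr)\le C(r/R)^\gamma\mu(B(z,R))\qquad\text{for all }z\in X,\ 0<r\le R.
\]
\end{lemma}

\begin{proof}
Write $F=F^{\alpha,c_1}$, $T=T^{\alpha,c_1}$ and $c_0=c_D^{-2}$.

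\emph{Refining a ball.} Let $D$ be a ball of radius $\sigma$ centered in $E$, and suppose that $2D$ is not $(\alpha,c_0)$-thick. Then there is $0<\rho\le2\sigma$ such that
\[
\mu(E_\rho\cap2D)<c_0\Bigl(\frac\rho{2\sigma}\Bigr)^\alpha\mu(2D).
\]
Necessarily $\rho\le\sigma/2$, for otherwise the left-hand side is at least $\mu(\frac12D)\ge c_0\mu(2D)$. The balls $D_i$ of radius $\rho$ centered at a $\rho$-net of $E\cap D$ cover $E\cap D$, and
\[
\sum_im(D_i)\le c_D\rho^{-\alpha}\mu(E_\rho\cap2D)\le m(D).
\]

\emph{A summability estimate.} Fix $B=B(z,R)$ and an integer $n\ge0$, and write $r_j=2^{-j}R$. Cover $E\cap3B$ by balls of radius $R/9$ centered at an $(R/9)$-net of this set. As long as the cover contains a ball $D$ of radius larger than $r_n$ such that $2D$ is not $(\alpha,c_0)$-thick, replace $D$ by the balls $D_i$ above. Each replacement produces finitely many balls of at most half the radius, so the process stops. We obtain a finite cover of $E\cap3B$ by balls $B_i$, centered in $E$ and of radii $\sigma_i\le R/9$, such that $\sum_im(B_i)\le Cm(B)$ and $2B_i$ is $(\alpha,c_0)$-thick whenever $\sigma_i>r_n$. Let $\delta$ be the associated function in \eqref{e.cover2}.

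We claim that $\delta\le r_j$ in $T(r_j,R)$ for $0\le j\le n$. Let $x\in B(w,r_j)$ with $w\in F(r_j,R)$. Clearly $d_E(x)<r_j$. Suppose that $x\in6B_i$ and $\sigma_i>r_j$. Then $2B_i$ is $(\alpha,c_0)$-thick and is contained in $B(w,9\sigma_i)$, so the latter ball is $(\alpha,c_1)$-thick by Lemma~\ref{l.enlarge}. Since $r_j\le9\sigma_i\le R$, this contradicts $w\in F(r_j,R)$, and the claim follows.

Summing a geometric series, we get $\sum_{j=0}^nr_j^{-\alpha}\chi_{T(r_j,R)}\le C\delta^{-\alpha}$ in $B$. Integrate over $B$, apply \eqref{e.cover2}, and let $n\to\infty$. The resulting bound holds for all balls of radius $R$, and covering $3B$ by such balls gives
\begin{equation}\label{e.summable}
\sum_{j=0}^\infty b_j(B)\le C_3,\qquad\text{where }b_j(B)=2^{j\alpha}\frac{\mu(T(r_j,R)\cap3B)}{\mu(B)}
\end{equation}
and $C_3$ is independent of $B$.

\emph{Exponential decay.} Define
\[
\Theta(n)=\sup_{z\in X,\,R>0}2^{n\alpha}\frac{\mu\bigl(T(2^{-n}R,R)\cap B(z,R)\bigr)}{\mu(B(z,R))},
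\]
so that $\Theta(n)\le C_3$. Let $B=B(z,R)$ and $0\le j\le n$, and let $\{w_k\}$ be an $r_j$-net of $F(r_j,R)\cap2B$. Since $F(r_n,R)\subset F(r_n,r_j)\cap F(r_j,R)$, we have
\[
T(r_n,R)\cap B\subset\bigcup_kT(r_n,r_j)\cap B(w_k,2r_j).
\]
The $k$th set on the right has measure at most $C2^{-(n-j)\alpha}\Theta(n-j)\mu(B(w_k,r_j/2))$, and the balls $B(w_k,r_j/2)$ are disjoint subsets of $T(r_j,R)\cap3B$. Therefore
\[
2^{n\alpha}\frac{\mu(T(r_n,R)\cap B)}{\mu(B)}\le C_4\,b_j(B)\,\Theta(n-j),\qquad C_4=C_4(c_D).
\]
Fix an integer $N\ge2C_3C_4$. By \eqref{e.summable}, for each $B$ there is $1\le j\le N$ with $C_4b_j(B)\le\frac12$. Thus $\Theta(n)\le\frac12\max_{1\le j\le N}\Theta(n-j)$ for $n\ge N$, and by induction $\Theta(n)\le C_32^{-\lfloor n/N\rfloor}$. Since $T(r,R)\subset T(r_n,R)$ for $r_{n+1}<r\le r_n$, the lemma holds with $\gamma=\alpha+1/N$.
\end{proof}

\begin{theorem}\label{t.nec}
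If $E$ satisfies the $\alpha$-covering inequality, then $E$ has a codimension gap at $\alpha$.
\end{theorem}

\begin{proof}
Take $c_1$ and $\gamma$ from Lemma~\ref{l.thin}, and then $\beta$ and $c_2$ from Lemma~\ref{l.thick}. For $r\le R/2$, the latter lemma gives
\[
T^{\beta,c_2}(r,R)\subset T^{\alpha,c_1}(r,R/2).
\]
Cover $B(z,R)$ by a bounded number of balls of radius $R/2$ and apply Lemma~\ref{l.thin} to obtain \eqref{e.gap} with $c=c_2$. For $R/2<r\le R$, inequality \eqref{e.gap} holds as soon as $C_0\ge2^\gamma$.
\end{proof}

\section{Fractional and classical Hardy inequalities}\label{s.char}

The following characterization is our main result.

\begin{theorem}\label{t.global}
Let $E\subset X$ be a nonempty closed set, and let $0<s<1$ and $0<p,t<\infty$ satisfy $s>Q(1/p-1/t)$. The following conditions are equivalent.
\begin{itemize}
\item[(A)] $E$ has a codimension gap at $sp$.
\item[(B)] There is $C>0$ such that \eqref{e.global} holds for all $u\in\U_E$ with bounded support.
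\item[(C)] There is $C>0$ such that \eqref{e.global} holds for all Lipschitz functions $u$ whose support is bounded and disjoint from $E$.
\item[(D)] $E$ satisfies the $sp$-covering inequality.
\end{itemize}
The implication from {\rm(A)} to {\rm(B)} holds without the assumption $s>Q(1/p-1/t)$.
\end{theorem}

\begin{proof}
Assume (A), fix $\beta/s<q<p$, and let $u\in\U_E$ have bounded support. For $\varepsilon>0$, the function $u_\varepsilon=(|u|-\varepsilon)_+$ vanishes on some $E_\tau$ by uniform continuity. Moreover $g_{u_\varepsilon,s,t,B}\le g:=g_{u,s,t,X}$ for every ball $B$. By Lemma~\ref{l.poinc}, the pair $u_\varepsilon$, $g$ satisfies \eqref{e.abstract} with constants independent of $u$ and $\varepsilon$. Theorem~\ref{t.suff} and monotone convergence as $\varepsilon\to0$ give (B).

Clearly (B) implies (C). Applying (C) to the function \eqref{e.test} and using Lemma~\ref{l.test}, we obtain (D). Finally, (D) implies (A) by Theorem~\ref{t.nec}.
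\end{proof}

The restriction on the parameters is sharp in $\R^n$ with Lebesgue measure, where $Q=n$. Indeed, if $u\not\equiv0$ is continuous and compactly supported, then $g_{u,s,t,\R^n}(x)\ge c|x|^{-s-n/t}$ for large $|x|$. When $s\le n(1/p-1/t)$, the right-hand side of \eqref{e.global} is therefore infinite, and (B) holds for every $E$. In this case $sp<n$, and a compact Ahlfors $(n-sp)$-regular set $E$ has no gap at $sp$: no ball is $(\beta,c)$-thick with $\beta<sp$, so $T^{\beta,c}(r,R)=E_r$, whose measure is comparable to $r^{sp}$ for small $r$.

If \eqref{e.gap} holds, then $E$ has a gap at every point of the interval $(\beta,\gamma)$. Hence Theorem~\ref{t.global} contains the following self-improvement result, which extends the main theorem of \cite{EK}.

\begin{corollary}\label{c.open}
Assume that condition {\rm(C)} of Theorem~\ref{t.global} holds for one triple $(s_0,p_0,t_0)$ as in that theorem. Then there is $\varepsilon>0$ such that condition {\rm(B)} holds for all $0<s<1$ and $0<p,t<\infty$ with $|sp-s_0p_0|<\varepsilon$.
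\end{corollary}

We conclude with the first order case; see \cite{BB} for upper gradients. The space $X$ supports a $(1,p)$-Poincar\'e inequality if there are $C>0$ and $\lambda\ge1$ such that
\[
\fint_B|u-u_B|\,dx\le C\rad(B)\biggl(\fint_{\lambda B}g^p\,dx\biggr)^{1/p},\qquad u_B=\fint_Bu\,dx,
\]
for all balls $B$, all functions $u$ integrable on balls, and all upper gradients $g$ of $u$. We use the theorem of Keith and Zhong \cite{KeZ}: if $X$ is complete, $\mu$ is doubling and this inequality holds for some $p>1$, then $X$ supports a $(1,q)$-Poincar\'e inequality for some $1\le q<p$. In $\R^n$ one can simply take $q=1$.

\begin{theorem}\label{t.classical}
Let $1<p<\infty$, and assume that $X$ is complete and supports a $(1,p)$-Poincar\'e inequality. Let $\Omega\subsetneq X$ be open and put $E=X\setminus\Omega$. The following conditions are equivalent.
\begin{itemize}
\item[(A)] $E$ has a codimension gap at $p$.
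\item[(B)] There is $C>0$ such that
\[
\int_\Omega\frac{|u(x)|^p}{d_E(x)^p}\,dx\le C\int_\Omega g(x)^p\,dx
\]
for all Lipschitz functions $u\colon X\to\R$ with compact support in $\Omega$ and all upper gradients $g$ of $u$.
\item[(C)] For some, or equivalently for every, $0<s<1$ there is $C>0$ such that, for all $u$ as in {\rm(B)},
\[
\int_\Omega\frac{|u(x)|^{p/s}}{d_E(x)^p}\,dx\le C\int_X\int_X\frac{|u(x)-u(y)|^{p/s}}{d(x,y)^p\mu(B(x,d(x,y)))}\,dy\,dx.
\]
\end{itemize}
In particular, \eqref{e.classical} holds in an open set $\Omega\subsetneq\R^n$ if and only if $\R^n\setminus\Omega$ has a codimension gap at $p$.
\end{theorem}

\begin{proof}
Bounded closed subsets of $X$ are compact, so (A) and (C) are equivalent by Theorem~\ref{t.global}.

Assume (A), and let $u$ and $g$ be as in (B). Then $u$ vanishes on some $E_\tau$, so $g\chi_\Omega$ is also an upper gradient of $u$, and we may assume that $g=0$ on $E$. By the Keith--Zhong theorem and H\"older's inequality, $X$ supports a $(1,q)$-Poincar\'e inequality with $\max\{1,\beta\}<q<p$. If $A\subset B$ and $\mu(A)\ge\theta\mu(B)$, then \eqref{e.median} gives
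\[
|u[A]-u[B]|\le|u[A]-u_B|+|u[B]-u_B|\le\frac4\theta\fint_B|u-u_B|\,dx\le\frac C\theta\rad(B)\inf_B\M_qg.
\]
Thus (B) follows from Theorem~\ref{t.suff} with $s=1$.

Assume (B). The function $u$ in \eqref{e.test} has compact support in $\Omega$. Its pointwise upper Lipschitz constant is an upper gradient by \cite[Proposition 1.14]{BB}, and it is bounded by
\[
g=\rad(B)^{-1}\chi_{3B}+\max_{i\in I}\,\rad(B_i)^{-1}\chi_{7B_i}.
\]
Since $\int_Xg^p\,dx\le C\bigl(m_p(B)+\sum_im_p(B_i)\bigr)$, the set $E$ satisfies the $p$-covering inequality. Theorem~\ref{t.nec} gives (A).

In $\R^n$, the minimal weak upper gradient of a Lipschitz function $u$ is $|\nabla u|$, and so (B) is equivalent to \eqref{e.classical} by mollification.
\end{proof}

\end{document}
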